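\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Maximum force may survive negative Newton constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In induced gravity the coupling $1/G$ can have either sign, and it has been argued that the maximum force $1/4G$ has no continuation to $1/G\le 0$. We determine when a maximum force exists in the theory $R/16\pi G+aR^2+bC^2$. We consider a rope which sustains stresses up to $\sigma_*$ and is enclosed in an untrapped tube, assuming neither symmetry nor equilibrium. If $b=0$, $a\ge0$ and the Wald entropy density is positive, the force in a closed rope cannot exceed $1/8G+(1/64G^2+16\pi^2a\sigma_*)^{1/2}$. This bound is attained, and it holds for positive, zero and negative $1/G$. For a rope between two bodies it acquires an explicit correction, which vanishes for a thin rope. At $a=0$ this proves the Gibbons bound for such ropes in general relativity. If any of the three conditions fails, there are exact solutions with arbitrarily large force.
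\end{abstract}

\maketitle

\section{Introduction}

In induced gravity\cite{Sakharov,Visser} the Einstein term is generated by vacuum fluctuations, and different fields contribute to its coefficient with different signs. The same fluctuations generate terms quadratic in curvature. Up to the Gauss--Bonnet term, the Lagrangian is
\begin{equation}
{\cal L}=\frac{R}{16\pi G}+aR^2+bC^2\,,
\label{action}
\end{equation}
where $C$ is the Weyl tensor, $\hbar=c=1$, and the vacuum energy is counted as part of the matter.

Volovik\cite{Volovik} proposed to test general principles of gravity by continuing them to $1/G\le0$. He argued that gravitational collapse of the wave function, entropic gravity and the maximum force\cite{Gibbons,Schiller} $1/4G$ all fail this test. In the last case the reasons are that $1/4G$ vanishes at $1/G=0$, and that for $1/G<0$ the angle deficit of a string turns into an unrestricted angle excess.

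Here we carry out the test for the maximum force exactly. The relevant quantity is not $1/G$ but
\begin{equation}
\Phi=\Phi_0+4aR\,,\qquad \Phi_0=\frac{1}{8\pi G}\,.
\label{Phi}
\end{equation}
For $b=0$ the Wald entropy\cite{Wald} per unit area is $2\pi\Phi$. We prove that if
\begin{equation}
b=0\,,\qquad a\ge0\,,\qquad \Phi>0\,,
\label{conditions}
\end{equation}
then a closed rope of strength $\sigma_*$ in an untrapped tube transmits at most the force
\begin{equation}
F_{\max}(\sigma_*)=\frac{1}{8G}+\sqrt{\frac{1}{64G^2}+16\pi^2a\sigma_*}\,.
\label{Fmax}
\end{equation}
For $a=0$ this is $1/4G$, whatever the material. For $a>0$ it is positive and analytic on the whole real axis of $1/G$. The bound is attained, and no finite bound exists if one of the conditions (\ref{conditions}) fails.

Even for $G>0$ the conjecture has lacked a general proof, as recently noted by Hod.\cite{Hod} It was motivated by cylindrical strings,\cite{Gibbons} for which it is related to the bound on the C-energy,\cite{Thorne} and by estimates for touching black holes.\cite{BarrowGibbons} It has been examined in modified theories of gravity.\cite{Dabrowski,BarrowDadhich} Numerical solutions show that the $R^2$ term reduces the angle deficit of a string.\cite{Graca} Jowsey and Visser\cite{Jowsey} found that the force between two halves of a star is unbounded, so that the class of admissible forces must be specified. The most recent bounds concern the pressure inside compact objects.\cite{Hod,Guha}

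Our tools come from the geometry of scalar curvature. For closed ropes we use the level set method of Stern\cite{Stern} in the spacetime form of Hirsch, Kazaras and Khuri.\cite{HKK} Its boundary terms were studied in Refs.~\onlinecite{AHK,AKY}. For open ropes we use Gromov's surfaces of prescribed mean curvature.\cite{Gromov,ChodoshLi} In the special case of Einstein gravity and a time-symmetric slice, the bound $1/4G$ for closed ropes can also be deduced from known inequalities for minimal surfaces\cite{SchoenYau,Ambrozio} or harmonic maps.\cite{BrayStern} Related sharp inequalities for solid tori in general slices restrict the size of the boundary rather than the force inside.\cite{Chow}

The force is defined in Sec.~\ref{force}, and the bounds are proved in Secs.~\ref{frame}--\ref{open}. The solutions which attain the bound are given in Sec.~\ref{sharp}, and the counterexamples in Sec.~\ref{none}.

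\section{Force in a rope}
\label{force}

We work on a smooth spacelike slice with future unit normal $u$. The rope, which may also be a rod under compression, lies in a tube $\Omega$ with wall $S$. A closed tube is a solid torus, which surrounds a loop or a periodically identified straight string. Its cross-sections $D$ are the compact embedded surfaces bounded by a meridian of $S$. An open tube is a solid cylinder, whose ends may be attached to arbitrary bodies. Its cross-sections have their boundary on the lateral wall $S$ and separate the two ends.

Let $\sigma=\sigma(n)=\sigma(-n)$ be the load, i.e. the force per unit area across a surface element with unit normal $n$. Our only assumption on the stress tensor $T$ of matter is
\begin{equation}
0\le\sigma(n)\le T(u,u\pm n)\,.
\label{energy}
\end{equation}
It follows from the dominant energy condition (DEC) in the two standard situations.

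The first is matter which is momentarily at rest in the slice. Here $\sigma=|T_{ij}n^j|$ is the magnitude of the traction, which includes tension, compression and shear. The DEC says that it does not exceed the energy density $\rho=T(u,u)$.

The second is a bundle of strings in arbitrary motion. Here $T=-\tau\Pi+T'$, where $\Pi$ is the metric of the world sheets, $\tau\ge0$, and $T'$ obeys the DEC. The total tension of the strings which cross a unit area is $\sigma=\tau|\varepsilon(u,n)|$, where $\varepsilon$ is the area form of the world sheets. For future causal vectors $x,y$ the world sheet components obey $(x^0\pm x^1)(y^0\mp y^1)\ge0$. This means $-\Pi(x,y)\ge|\varepsilon(x,y)|$, and Eq.~(\ref{energy}) follows for $x=u$, $y=u\pm n$.

The force transmitted by the rope is the force across its weakest cross-section,
\begin{equation}
F=\inf_D\int_D\sigma\,dA\,.
\label{Fdef}
\end{equation}
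For a bundle of strings running along the tube this is their total tension. The strength $\sigma_*>0$ is any upper bound on $\sigma$ in the tube.

Let $m$ be the outward unit normal of the wall in the slice, $H$ its mean curvature, and $P$ the trace over $S$ of the extrinsic curvature $k$ of the slice. We call the tube untrapped if on $S$
\begin{equation}
\Theta_\pm=H\pm P+\partial_{m\pm u}\ln|\Phi|\ge0\,.
\label{untrapped}
\end{equation}
Thus $|\Phi|\,dA$ does not decrease along the outward light rays, directed to the future or to the past. For constant $\Phi$ this is the usual condition. Horizons inside the tube are not excluded.

The wall of a closed tube is conformal to a flat torus. It therefore carries a harmonic function $\theta:S\to\mathbb{R}/\mathbb{Z}$ without critical points, each level of which is one meridian. This function is unique up to sign and a shift. We define
\begin{equation}
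\Gamma=\frac{1}{2\pi}\int_S\sqrt{\Theta_+\Theta_-}\,|\nabla\theta|\,dA\ge0\,.
\label{Gamma}
\end{equation}
Outside a static straight string, $2\pi\Gamma$ is the total angle of the cone.

The main statement is the following. \emph{Let the field equations and the conditions (\ref{conditions}) and (\ref{energy}) hold in a closed untrapped tube. Then some cross-section satisfies}
\begin{equation}
\int_D\frac{\sigma}{F_{\max}(\sigma)}\,dA\le1-\Gamma\,.
\label{main}
\end{equation}
The integrand is set to zero where $\sigma=0$. Since $F_{\max}(\sigma)$ is nondecreasing, Eq.~(\ref{main}) gives
\begin{equation}
F\le(1-\Gamma)\,F_{\max}(\sigma_*)\le F_{\max}(\sigma_*)\,.
\label{closedbound}
\end{equation}

\section{Effective Newton constant}
\label{frame}

For $b=0$ the Lagrangian (\ref{action}) is equivalent to $\frac12\Phi R-U$, where
\begin{equation}
U=aR^2=\frac{(\Phi-\Phi_0)^2}{16a}\,.
\label{U}
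\end{equation}
For $a=0$ we put $\Phi=\Phi_0$ and $U=0$. With $E_{\mu\nu}$ the Einstein tensor, the field equations are
\begin{equation}
\Phi E_{\mu\nu}=T_{\mu\nu}-Ug_{\mu\nu}+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\Phi\,.
\label{field}
\end{equation}
We now assume (\ref{conditions}) and pass to the metric\cite{Whitt} $\tilde g=\Phi g$. With $\varphi=\ln\Phi$, its Einstein tensor is
\begin{eqnarray}
\tilde E_{\mu\nu}&=&\frac{T_{\mu\nu}-Ug_{\mu\nu}}{\Phi}\nonumber\\
&&+\frac32\Big[\partial_\mu\varphi\,\partial_\nu\varphi-\frac12g_{\mu\nu}(\partial\varphi)^2\Big]\,.
\label{Einsteinframe}
\end{eqnarray}
The square bracket is the stress tensor of a free scalar field, and it obeys the DEC. Hence $\tilde E(u,u\pm n)\ge(\sigma+U)/\Phi$.

The unknown field $\Phi$ can be eliminated from this estimate. For $a>0$ let $\Phi_\sigma=(\Phi_0^2+16a\sigma)^{1/2}$, so that $F_{\max}(\sigma)=\pi(\Phi_\sigma+\Phi_0)$. For $\sigma>0$ and either sign of $\Phi_0$,
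\begin{equation}
\frac{\sigma+U}{\Phi}=\frac{2\sigma}{\Phi_\sigma+\Phi_0}+\frac{(\Phi-\Phi_\sigma)^2}{16a\Phi}\,.
\label{square}
\end{equation}
The last term is nonnegative. The product $\tilde E(u,u\pm n)\,dA$ does not change if the unit vectors and the area are referred to $\tilde g$. So we obtain
\begin{equation}
\tilde E(\tilde u,\tilde u\pm\tilde n)\,d\tilde A\ge\frac{2\pi\sigma}{F_{\max}(\sigma)}\,dA\,.
\label{pointwise}
\end{equation}
For $a=0$ or $\sigma=0$ this inequality is immediate. Also $\tilde H\pm\tilde P=\Phi^{-1/2}\Theta_\pm$. Thus the wall is untrapped in the usual sense in $\tilde g$, and $\Gamma$ is given by Eq.~(\ref{Gamma}) in that metric with $\Theta_\pm$ replaced by $\tilde H\pm\tilde P$.

The same argument applies if the coupling is shifted by a scalar field, as in models of broken scale invariance.\cite{Khuri} For $\Phi=\Phi_0+\xi\phi^2>0$ and $U=g_4\phi^4/4$, with $\xi\ne0$ and $g_4>0$, Eq.~(\ref{U}) for $U(\Phi)$ holds with $a=\xi^2/4g_4$. The kinetic term of $\phi$ only increases the left-hand side of Eq.~(\ref{pointwise}).

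\section{Closed rope}
\label{closed}

In this and the next section all geometric quantities refer to $\tilde g$, and we omit the tilde. We show that a closed tube with $H\ge|P|$ has a cross-section for which
\begin{equation}
\int_DE(u,u+n)\,dA\le2\pi(1-\Gamma)\,.
\label{geometric}
\end{equation}
This statement needs no energy condition. Together with Eq.~(\ref{pointwise}) it proves Eq.~(\ref{main}).

Let $\kappa={\rm tr}\,k$, and let $R_3$ and ${\rm Ric}$ be the curvatures of the slice. The constraints are
\begin{eqnarray}
2E(u,u)&=&R_3+\kappa^2-|k|^2\,,\nonumber\\
E(u,\cdot)&=&{\rm div}\,k-d\kappa\,.
\label{constraints}
\end{eqnarray}
We choose the sign of $\theta$ so that
\begin{equation}
\int_Sk(m,\nabla\theta)\,dA\le0\,,
\label{sign}
\end{equation}
and extend $\theta$ to a map $v:\Omega\to\mathbb{R}/\mathbb{Z}$ which solves
\begin{equation}
\Delta v+\kappa|\nabla v|=0\,,\qquad v|_S=\theta\,.
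\label{harmonic}
\end{equation}

To see that a solution exists, write $v=v_0+\psi$. Here $v_0$ is any smooth extension of $\theta$, and the real function $\psi$ vanishes on $S$. For $0\le\zeta\le1$, any solution of $\Delta\psi=-\zeta(\Delta v_0+\kappa|\nabla v_0+\nabla\psi|)$ obeys a linear equation with uniformly bounded drift and source. The maximum principle and the $W^{2,r}$ estimates bound $\psi$ uniformly, and the Leray--Schauder theorem gives a solution.\cite{GT} Since $|\nabla v|$ is then Lipschitz, $v\in W^{3,r}$ for all finite $r$. It is smooth where $\nabla v\ne0$, in particular near $S$. Sard's theorem holds for $W^{3,r}$ functions in three dimensions when $r>3$,\cite{Figalli} so the critical values of $v$ have measure zero.

A regular level $D_c=\{v=c\}$ is an oriented surface bounded by one meridian, and hence is a cross-section. It has no spherical component. Indeed, a sphere in a solid torus bounds a ball, and the maximum principle would make $v$ constant in this ball. Therefore its Euler characteristic is
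\begin{equation}
\chi(D_c)\le1\,.
\label{Euler}
\end{equation}

Put $w=|\nabla v|$ and $n=\nabla v/w$, and let $K$ be the Gauss curvature of the levels. Where $w\ne0$, the Bochner formula and the Gauss equation read
\begin{align}
w\Delta w={}&|\nabla^2v|^2-|\nabla w|^2\nonumber\\
&+w^2{\rm Ric}(n,n)+\nabla v\cdot\nabla\Delta v\,,
\label{Bochner}\\
2w^2{\rm Ric}(n,n)={}&w^2(R_3-2K)-|\nabla^2v|^2+2|\nabla w|^2\nonumber\\
&+(\Delta v)^2-2\,\Delta v\,\partial_nw\,.
\end{align}
Substituting $\Delta v=-\kappa w$ and using Eq.~(\ref{constraints}), we get for $Y=\nabla w+k(\nabla v,\cdot)$ the identity of Ref.~\onlinecite{HKK},
\begin{equation}
{\rm div}\,Y=\frac{|\nabla^2v+wk|^2}{2w}+w\,[E(u,u+n)-K]\,.
\label{identity}
\end{equation}

The critical points do not spoil the integration of this identity. Replace $w$ by $(w^2+\epsilon)^{1/2}$ in the first term of $Y$. By the Bochner formula and $|\nabla w|\le|\nabla^2v|$, the divergence of the new field is at least $-{\rm const}\,(w+|\nabla^2v|)$ almost everywhere, uniformly in $\epsilon$. We use this estimate on $v^{-1}(O)$, where $O$ is an open neighborhood of the critical values. Elsewhere we use Eq.~(\ref{identity}) in the limit $\epsilon\to0$. When $O$ shrinks to the set of critical values, the contribution of $v^{-1}(O)$ tends to zero. This is because $w=0$ almost everywhere on the preimage of a null set, and $\nabla^2v=0$ almost everywhere on $\{w=0\}$.

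The coarea formula, the Gauss--Bonnet theorem and Eq.~(\ref{Euler}) now give
\begin{eqnarray}
&&\int_0^1dc\int_{D_c}E(u,u+n)\,dA\nonumber\\
&&\qquad\le2\pi+\int_S(Y\cdot m-p\,k_{\rm g})\,dA\,.
\label{integrated}
\end{eqnarray}
Here $p=|\nabla\theta|$, and $k_{\rm g}$ is the geodesic curvature of $\partial D_c$ in $D_c$.

It remains to compute the boundary term. Let $q=\partial_mv$ and $e=\nabla\theta/p$. Let $e'$ be the unit tangent to the meridians, and ${\rm II}$ the second fundamental form of the wall. Since $\theta$ is harmonic on $S$,
\begin{eqnarray}
\nabla^2v(m,m)&=&-\kappa w-Hq\,,\nonumber\\
\nabla^2v(m,e)&=&\partial_eq-p\,{\rm II}(e,e)\,,\nonumber\\
\langle\nabla_{e'}e,e'\rangle&=&-\partial_ep/p\,.
\end{eqnarray}
The normal of $D_c$ is $(pe+qm)/w$, and its outward conormal is $(pm-qe)/w$. Hence
\begin{eqnarray}
\partial_mw&=&-\kappa q+\frac{p\,\partial_eq-Hq^2-p^2{\rm II}(e,e)}{w}\,,\nonumber\\
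p\,k_{\rm g}&=&\frac{q\,\partial_ep+p^2{\rm II}(e',e')}{w}\,.
\end{eqnarray}
We write $q=p\sinh\beta$ and $w=p\cosh\beta$, and use $\kappa=P+k(m,m)$. This gives
\begin{eqnarray}
Y\cdot m-p\,k_{\rm g}&=&-p\,(H\cosh\beta+P\sinh\beta)\nonumber\\
&&+\nabla\theta\cdot\nabla\beta+k(m,\nabla\theta)\,.
\label{boundary}
\end{eqnarray}
The first term is at most $-p\sqrt{H^2-P^2}$. The second integrates to zero, because $\theta$ is harmonic. The integral of the third is nonpositive by Eq.~(\ref{sign}). Thus the right-hand side of Eq.~(\ref{integrated}) is at most $2\pi(1-\Gamma)$. Some regular level does not exceed the average, and Eq.~(\ref{geometric}) follows.

\section{Rope between two bodies}
\label{open}

Consider an open untrapped tube in which the field equations and the conditions (\ref{conditions}) and (\ref{energy}) hold. Nothing is assumed at its ends. Let $D_0$ be a cross-sectional disc of area $A$, whose distance from each end is at least $L/2$, and let $|\kappa|\le\kappa_*$ in the tube. These three quantities are measured in $\tilde g$. Then
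\begin{equation}
F\le F_{\max}(\sigma_*)\left(1+\frac{2\pi A}{3L^2}+\frac{\kappa_*^2A}{6\pi}\right).
\label{openbound}
\end{equation}
For a static configuration $\kappa_*=0$. For constant $\Phi$ the corrections are the same in $g$ and $\tilde g$.

To prove this, let $W_0$ be the part of the tube on one side of $D_0$. Take the signed distance from $D_0$, negative in $W_0$. By reflection in the wall, smoothing and a slight rescaling, it can be approximated within $\epsilon$ by a smooth function $s$ with $|\nabla s|\le1$ and $\partial_ms=0$. Choose $\ell<L-2\epsilon$ such that $\pm\ell/2$ are regular values of $s$. The corresponding levels meet the wall orthogonally. Between them define
\begin{equation}
\lambda=-\frac{4\pi}{3\ell}\tan\frac{\pi s}{\ell}\,,\qquad
\frac34\lambda^2-|\nabla\lambda|\ge-\frac{4\pi^2}{3\ell^2}\,.
\label{lambda}
\end{equation}

Among the regions $W$ which differ from $W_0$ only on a compact part of $\{|s|<\ell/2\}$, we minimize
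\begin{equation}
{\cal A}(W)=|\partial W|-\int({\bf 1}_W-{\bf 1}_{W_0})\,\lambda\,dV\,.
\end{equation}
The area of the wall and of the ends is not counted in $|\partial W|$. Since $\lambda\to\pm\infty$ at $s=\mp\ell/2$, Proposition 15 of Ref.~\onlinecite{ChodoshLi} applies. It states that a minimizer exists, and that $\partial W$ is smooth, has mean curvature $\lambda$, and meets the wall orthogonally.

Outside $\{|s|\le\epsilon\}$ we have $({\bf 1}_W-{\bf 1}_{W_0})\lambda\le0$. Therefore ${\cal A}(W)\le{\cal A}(W_0)=A$ implies $|\partial W|\le A+O(\epsilon)$. The tube is simply connected, so one component $D$ of $\partial W$ separates the ends. This component reaches the wall, and hence $\chi(D)\le1$.

Let ${\rm II}_D$ be the second fundamental form of $D$. The second variation of ${\cal A}$ for a unit normal displacement of $D$ is nonnegative:
\begin{equation}
\int_D\big[{\rm Ric}(n,n)+|{\rm II}_D|^2+\partial_n\lambda\big]+\oint_{\partial D}{\rm II}(n,n)\le0\,.
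\end{equation}
By the Gauss equation, ${\rm Ric}(n,n)+|{\rm II}_D|^2\ge\frac12R_3-K+\frac34\lambda^2$. On the boundary, ${\rm II}(n,n)=H-k_{\rm g}\ge-k_{\rm g}$. By Eq.~(\ref{constraints}), $\frac12R_3\ge E(u,u)-\kappa_*^2/3$. The Gauss--Bonnet theorem and Eq.~(\ref{lambda}) then give
\begin{equation}
\int_DE(u,u)\,dA\le2\pi+\left(\frac{4\pi^2}{3\ell^2}+\frac{\kappa_*^2}{3}\right)[A+O(\epsilon)]\,.
\end{equation}
We apply the average of Eq.~(\ref{pointwise}) over the two signs, and let $\epsilon\to0$ and then $\ell\to L$. This proves Eq.~(\ref{openbound}).

A correction of order $A/L^2$ is unavoidable. In Einstein gravity the time-symmetric slice $dz^2+\cos^{4/3}(\omega z)(dx^2+dy^2)$, with $|z|\le\pi/4\omega$, has constant density $\rho=\omega^2/6\pi G$. Its coordinate cylinders are untrapped at every radius. If it is filled with stiff fluid, then $\sigma=\rho$ and $F$ grows as $A/GL^2$. There is also no conflict with Ref.~\onlinecite{Jowsey}, since the equator of a star is not the weakest cross-section of a slender tube.

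\section{Ropes with maximum force}
\label{sharp}

We return to the metric $g$ and consider
\begin{equation}
ds^2=\gamma^2(t)\left[-dt^2+\alpha^2(t)\,dz^2+d\Sigma_K^2\right].
\label{ansatz}
\end{equation}
Here $z$ is periodic, $d\Sigma_K^2$ has constant curvature $K$, and $\alpha(0)=\gamma(0)=1$. The matter is a magnetic field along $z$ with initial energy density $\sigma_*$, and possibly dust with initial density $\rho_d$. It obeys the DEC and is at rest, and at $t=0$ the load is $\sigma_*$ for every $n$. The tube is the product of the $z$ circle and a geodesic disc of area $A$. Every cross-section projects onto this disc, so that $F=\sigma_*A$.

For arbitrary $a$ and $b$ the reduced Lagrangian is
\begin{eqnarray}
{\cal L}_{\rm red}&=&\Phi\Big[\gamma^2(\ddot\alpha+K\alpha)+3\gamma\frac{d}{dt}(\alpha\dot\gamma)\Big]-U\alpha\gamma^4\nonumber\\
&&+\frac{4b}{3\alpha}(\ddot\alpha+K\alpha)^2-\sigma_*\alpha-\rho_d\gamma\,.
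\label{reduced}
\end{eqnarray}
For $a\ne0$ the field $\Phi$ is varied independently. The field equations are the Euler--Lagrange equations together with the $tt$ constraint, which requires the conserved energy to vanish.

Let $b=0$ and $\Phi\ne0$. After integration by parts the kinetic form in Eq.~(\ref{reduced}) is nondegenerate. So a solution exists near $t=0$ for any data which obey the constraint. For $\dot\alpha=\dot\gamma=\dot\Phi=0$ the constraint is
\begin{equation}
K=\frac{\sigma_*+\rho_d+U}{\Phi}\,.
\label{K}
\end{equation}
In this case $\Theta_\pm$ is the geodesic curvature of the edge of the disc, and $2\pi\Gamma=2\pi-KA$ for an untrapped tube.

Under the conditions (\ref{conditions}) we take $\rho_d=0$ and $\Phi=\Phi_{\sigma_*}$. Equations (\ref{square}) and (\ref{K}) give $K=2\pi\sigma_*/F_{\max}(\sigma_*)$, and therefore
\begin{equation}
F=(1-\Gamma)\,F_{\max}(\sigma_*)\,.
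\end{equation}
Thus Eq.~(\ref{closedbound}) is attained for every $0\le\Gamma<1$, and for every $1/G$ if $a>0$. The maximum is reached when the cross-section is a hemisphere. Larger caps have trapped walls and carry up to $2F_{\max}$, so the condition (\ref{untrapped}) cannot be dropped.

The same geometry is static if the matter has $\rho=-p_z=\sigma_*$ and transverse pressure $U$. This follows from Eq.~(\ref{field}), since $\Phi_{\sigma_*}=\Phi_0+8aK$. For $a=0$ it is the interior of the Gott--Hiscock string.\cite{Gott,Hiscock} For $1/G=0$ one has $U=\sigma_*$, and the magnetic solution itself is static.

\section{Universes without maximum force}
\label{none}

If one of the conditions (\ref{conditions}) fails, the solutions (\ref{ansatz}) contain closed untrapped tubes with arbitrarily large $F$ at any fixed $\sigma_*$. It is enough to find a solution with $K\le0$, and with $P=0$ and $\dot\Phi=0$ at $t=0$. The edge of a geodesic disc of any radius then has positive curvature, so that $\Theta_\pm>0$, and $F=\sigma_*A$ is unbounded.

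Let $b=0$ and $\Phi<0$. We add enough dust to make $\sigma_*+\rho_d+U\ge0$, and Eq.~(\ref{K}) gives $K\le0$. For $a\ge0$ no dust is needed. This case includes Einstein gravity with $G<0$, where it confirms the conclusion of Ref.~\onlinecite{Volovik}. It also occurs for $G>0$ and $a>0$, when the curvature is sufficiently negative.

Let $b=0$, $a<0$ and $\Phi>0$. For large $\Phi$ one has $U\le-\sigma_*$, and Eq.~(\ref{K}) with $\rho_d=0$ again gives $K\le0$.

Finally let $b\ne0$, and take $K=\rho_d=0$. For $a\ne0$ the variations of Eq.~(\ref{reduced}) with respect to $\Phi$, $\gamma$ and $\alpha$ determine in turn $\ddot\gamma$, $\ddot\Phi$ and $d^4\alpha/dt^4$. For $a=0$ the variation with respect to $\gamma$ determines $\ddot\gamma$, except in conformal gravity, where $\gamma$ is arbitrary. In all these cases $d^3\alpha/dt^3$ is a free initial value. It enters the conserved energy only through the term
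\begin{equation}
-\frac{8b}{3}\,\frac{\dot\alpha}{\alpha}\,\frac{d^3\alpha}{dt^3}\,.
\end{equation}
We choose $\dot\Phi=0$ and $\dot\alpha=-2\dot\gamma\ne0$, which gives $P=0$. The constraint is then solved for $d^3\alpha/dt^3$, whatever the values of $\sigma_*$ and $\Phi$.

Each of the three cases contains a source of negative energy. For $\Phi<0$ it is the graviton, for $a<0$ the potential $U$, and for $b\ne0$ the spin-2 ghost.\cite{Stelle}

\section{Conclusion}

In the classical theory (\ref{action}), the force in a closed untrapped rope of given strength is bounded if and only if $b=0$, $a\ge0$ and $\Phi>0$. The sharp bound is Eq.~(\ref{Fmax}), and it extends to thin ropes between two bodies by Eq.~(\ref{openbound}). The sign of $1/G$ is not what decides. The bound can hold for $1/G\le0$, and it can fail for $1/G>0$. For $b=0$ and $a\ge0$ it fails precisely on the branch where the entropy density is negative.

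For $1/G\le0$ the branch $\Phi>0$ consists of curved states with $R>-1/(32\pi Ga)$. It does not contain flat space, and we make no claim about its stability. At $1/G=0$ the maximum force is $4\pi\sqrt{a\sigma_*}$. If the strength of matter is limited by an ultraviolet cut-off, $\sigma_*\sim\Lambda_{\rm uv}^4$, this is formally $\sqrt a\,\Lambda_{\rm uv}^2$. A bound of order $\Lambda_{\rm uv}^2$ was anticipated in Ref.~\onlinecite{Volovik}, and Eq.~(\ref{Fmax}) connects it continuously to $1/4G$.

We have not treated the other conjectures considered in that paper, the gravitational collapse of the wave function and entropic gravity. Whether they also admit a continuation to the branch $\Phi>0$ is a natural next question.

\end{document}
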